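\documentclass[11pt,a4paper]{article}

\usepackage[left=18mm,right=18mm,top=20mm,bottom=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist{leftmargin=*,itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
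\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title{Normal form at critical points and strong unique continuation\\
  for conformal $\phi$-curves and weakly-conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u:L^k\to M^n$ be a nonconstant weakly-conformal map between Riemannian
manifolds, with $L$ connected and $3\le k\le n$, whose mean curvature lies in
$L^q$ for some $q>k$. We prove that its critical set and its fibres are
discrete, and that the critical set need not be discrete when $q=k$.
At each critical point, $u$ is asymptotic at a power rate to a unique map
$|x|^{\alpha-m}P(x)$, where $P$ is a harmonic polynomial of degree $m\ge2$ and
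$\alpha^2=m(m+k-2)/(k-1)$.
For conformal $\phi$-curves and weakly-conformal $k$-harmonic maps, it follows
that $du$ is H\"older continuous with exponent $\sqrt{2k/(k-1)}-1$. This
exponent and our rate are both optimal in the second class.
We also prove that two maps in the same class which agree to infinite order
at one point coincide, even if the point is critical.
Finally, we construct a nonconstant smooth weakly-conformal map which is
constant on a half-space.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

The local theory of $J$-holomorphic curves and branched minimal surfaces rests
on the expansion of Hartman--Wintner~\cite{HW}: near a critical point, the map
equals $\operatorname{Re}(az^m)$ up to terms of higher order. We prove the
corresponding statement for domains of dimension at least three.

For conformal $\phi$-curves, $C^{1,\sigma}$ regularity with an unspecified
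$\sigma>0$ goes back to Cheng--Karigiannis--Madnick~\cite{CKM} and
Iliashenko--Karigiannis~\cite{IK}. The critical set was understood only
recently. Ikonen~\cite{Ikonen} shows that it is discrete, as are the fibres,
when the domain and target are Euclidean and $\phi$ has constant coefficients.
Iliashenko~\cite{Il} proves this for arbitrary metrics and semicalibrations,
and for weakly-conformal $k$-harmonic maps. He also shows that smooth
nonconstant maps in these classes are immersions, and that two maps which agree
on an open set are equal. He leaves two questions open: whether strong two-map
continuation holds at a shared critical point, and whether every nonconstant
smooth weakly-conformal map is an immersion. We answer both.

Throughout, $(L^k,g)$ and $(M^n,h)$ are smooth Riemannian manifolds without
boundary, $L$ is connected, and $n\ge k\ge3$. A $C^1$ map $u:L\to M$ is
\emph{weakly-conformal} if $u^*h=\lambda^2g$ for a function $\lambda\ge0$,
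its \emph{dilation}. Its \emph{critical set} is
$\Crit(u)\coloneqq\{\lambda=0\}$. We work with three classes of
weakly-conformal maps.
\begin{enumerate}[label=(\roman*)]
\item \emph{Conformal $\phi$-curves}: $L$ is oriented, $\phi$ is a smooth
$k$-form on $M$ of comass at most one, and $u^*\phi=\lambda^k\vol_g$.
\item \emph{Weakly-conformal $k$-harmonic maps}:
$\dv_g(\lambda^{k-2}du)=0$ weakly.
\item \emph{Maps with mean curvature in $L^q$}, where $1\le q\le\infty$:
for some measurable section $H$ of $u^*TM$,
\begin{equation}\label{eq:H}
  \dv_g(\lambda^{k-2}du)=k\lambda^kH\quad\text{weakly},
  \qquad H\in L^q_{\mathrm{loc}}(L,\lambda^k\,d\vol_g).
\end{equation}
\end{enumerate}
The measure $\lambda^k\,d\vol_g$ is the volume of the induced metric.
Classes~(i) and~(ii) are those of~\cite{Il}, and both lie in class~(iii)
with $q=\infty$.

\begin{mainthm}[Discreteness for $q>k$]\label{thm:A}
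Let $u$ be a nonconstant map in class~\textup{(iii)} with $k<q\le\infty$.
Then $\Crit(u)$ and all fibres of $u$ are discrete.
\end{mainthm}

Our main result describes $u$ at each critical point. For an integer $m\ge0$, set
\begin{equation}\label{eq:exponents}
  \alpha_m\coloneqq\sqrt{\frac{m(m+k-2)}{k-1}},\qquad
  \eps_m\coloneqq\frac{\sqrt{k^2\alpha_m^2+4(2m+k-1)}-k\alpha_m}{2}.
\end{equation}
For $m\ge2$ we have $1<\alpha_m<m$ and $0<\eps_m<1$.

\begin{mainthm}[Normal form at a critical point]\label{thm:B}
Let $u$ be as in Theorem~\ref{thm:A}, let $p\in\Crit(u)$, and use normal
coordinates at $p$ and $u(p)$. There are a unique integer $m\ge2$ and a unique
nonzero homogeneous harmonic polynomial $P:\R^k\to\R^n$ of degree $m$ such that
$u_0(x)\coloneqq|x|^{\alpha_m-m}P(x)$ satisfies
\begin{equation}\label{eq:normal-form}
  |u-u_0|+|x|\,|Du-Du_0|=O(|x|^{\alpha_m+\eps})
  \qquad\text{whenever }0<\eps\le\eps_m\text{ and }
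  \eps<\alpha_m\Bigl(1-\frac kq\Bigr).
\end{equation}
The map $u_0$ is weakly-conformal and $k$-harmonic, with dilation
$c|x|^{\alpha_m-1}$ for some $c>0$. A multiple of $P|_{S^{k-1}}$ is a minimal
isometric immersion of the round $(k-1)$-sphere of radius $\alpha_m$ into the
unit sphere $S^{n-1}$.

In classes~\textup{(i)} and~\textup{(ii)},
\begin{equation}\label{eq:normal-form-smooth}
  D^j(u-u_0)=O(|x|^{\alpha_m+\eps_m-j})\qquad\text{for every }j\ge0.
\end{equation}
In class~\textup{(i)}, $u_0$ is a conformal $\phi_{u(p)}$-curve.
\end{mainthm}

We call $m$ the \emph{degree} of the critical point. The next two theorems
are deduced from the normal form.

\begin{mainthm}[Optimal regularity]\label{thm:C}
Let $u$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $p$ be a critical point of degree $m$, let $j\ge1$ be an integer and
let $0<\beta\le1$. If $u$ is $C^{j,\beta}$ near $p$, then $j+\beta\le\alpha_m$.
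In classes~\textup{(i)} and~\textup{(ii)} the converse holds. In particular,
every map in these two classes belongs to
\[
  C^{1,\beta_k}_{\mathrm{loc}},\qquad \beta_k\coloneqq\sqrt{\frac{2k}{k-1}}-1 .
\]
\item If $u$ is smooth, or if $n\le2k-2$, then $u$ is an immersion.
\item In class~\textup{(i)} with $k$ odd, every critical point has odd degree.
In particular, conformal $\phi$-curves with $k=3$ belong to
$C^{2,\sqrt6-2}_{\mathrm{loc}}$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Strong two-map unique continuation]\label{thm:D}
Let $u,v:L\to M$ be both in class~\textup{(i)}, with the same $\phi$, or both
in class~\textup{(ii)}. Suppose that at some $p\in L$ we have
$\dist_h(u(x),v(x))=O(\dist_g(x,p)^j)$ for every $j$. Then $u=v$ on $L$.
\end{mainthm}

The last theorem shows that the exponents above and the range $q>k$ cannot be
improved.

\begin{mainthm}[Sharpness]\label{thm:E}
For every $k\ge3$ the following maps exist, with Euclidean domain and target.
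\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $m\ge2$, a map in class~\textup{(ii)} with a critical point of
degree $m$ at $0$, such that $|u-u_0|\ge c|x|^{\alpha_m+\eps_m}$ near $0$ for
some $c>0$.
\item A nonconstant map in class~\textup{(iii)} with $q=k$ whose critical set
is not discrete.
\item A nonconstant smooth weakly-conformal map $\R^k\to\R^{4k-3}$ which is
constant on a half-space and lies in class~\textup{(iii)} for every $q<k$.
\end{enumerate}
\end{mainthm}

\begin{remark}[Weaker hypotheses]\label{rem:hypotheses}
If $M$ is compact or Euclidean, the assumption $u\in C^1$ can be replaced
everywhere by $u\in W^{1,k}_{\mathrm{loc}}$; see Lemma~\ref{lem:regularity}.
Class~(iii) with $q=\infty$ also contains the broader class
of~\cite[Remark~1.1]{Il}, for which discreteness is announced there;
see Remark~\ref{rem:broader}.
\end{remark}

\begin{remark}[What is sharp]\label{rem:sharp}
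By Theorem~\ref{thm:E}(a), $\beta_k$ and $\eps_m$ are optimal in class~(ii).
The associative Bor\r{u}vka cone $\R^3\to\R^7$ of~\cite[Theorem~1.4]{Ikonen}
and~\cite{Branch} is not $C^3$. It therefore has degree $3$, and the exponent
$\sqrt6-2$ is optimal. The bound $n\le2k-2$ is optimal for $k=3$, by the cone
over the Veronese surface in $\R^5$. It is optimal for $k=4$ by the
coassociative cone in $\R^7$ of~\cite[Theorem~1.4]{Ikonen}. (That map is listed
there as real-analytic. By Theorem~\ref{thm:C}, or already
by~\cite[Theorem~B]{Il}, this can hold only away from the origin.)
We do not determine the least $n$ admitting a critical point when $k\ge5$,
nor the least $n$ in Theorem~\ref{thm:E}. We also do not decide whether a
nonconstant \emph{smooth} map with $q=k$ can have a critical point.
\end{remark}

Theorem~\ref{thm:A} contains~\cite[Theorems~A and~D]{Il} and hence
\cite[Theorems~1.1--1.3]{Ikonen}. Theorem~\ref{thm:C}
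sharpens~\cite[Theorem~B]{Il}, and Theorem~\ref{thm:D}
contains~\cite[Theorem~C]{Il}. Theorem~\ref{thm:D} answers the first question
above positively. Theorem~\ref{thm:E}(c) answers the second, which is also
posed in~\cite{Branch}, negatively.

The closest antecedent of Theorem~\ref{thm:B} is Ikonen's blow-up
theorem~\cite[Theorem~1.10]{Ikonen}. For Euclidean curves with constant $\phi$,
he shows that normalized rescalings converge along subsequences to homogeneous
maps. He identifies their links with the minimal immersions of
Takahashi~\cite{Takahashi} and do Carmo--Wallach~\cite{dCW}, so the numbers
$\alpha_m$ are implicit in his work. We also follow him in deducing
discreteness from the blow-ups. Even in his setting, Theorem~\ref{thm:B} adds
that the limit is unique, that the normalizing factor is an exact power, and
that the convergence has a power rate.
For comparison, consider minimal submanifolds with a regular tangent cone of
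multiplicity one. Allard--Almgren~\cite{AA} obtain a power rate when the Jacobi
fields of the link are integrable. Without integrability, the cone is unique
by Simon~\cite{SimonAsymptotics}, but the rate can be
logarithmic~\cite{AS}. Theorem~\ref{thm:B} assumes nothing about integrability
or multiplicity.

The proofs are organized around one identity. As in~\cite{Il}, we combine the
Gauss equation with the conformal change formula for the Ricci tensor. We
evaluate the result in the radial direction, in cylindrical coordinates
$x=e^t\theta$. This gives a uniformly elliptic equation for $\log\lambda$, with
principal part close to $(k-1)\partial_t^2+\Delta_{S^{k-1}}$.
We use the equation twice. The sign of its right side gives a three-spheres
inequality, modelled on~\cite[Lemma~5.1]{Il}, which now tolerates unbounded
mean curvature. This leads to Theorem~\ref{thm:A}. The right side is also
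quadratic in the deviation of $u$ from a homogeneous map. This rules out a slow
drift through the family of cones and leads to Theorem~\ref{thm:B}.
For Theorem~\ref{thm:D} we keep the two steps of~\cite{Il}, comparing first the
images and then the parametrizations. The image is now singular, and we replace
Aronszajn's theorem by a frequency argument on its normal bundle, in the style
of Agmon--Nirenberg~\cite{AN} and Garofalo--Lin~\cite{GL}.

\subsection*{Organization}
Section~\ref{sec:notation} collects notation and the classical results we use.
Section~\ref{sec:preliminaries} contains the basic regularity theory and the
curvature identity. Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:C}
and~\ref{thm:D} are proved in Sections~\ref{sec:discrete},
\ref{sec:normal-form}, \ref{sec:optimal} and~\ref{sec:continuation},
respectively. Section~\ref{sec:examples} constructs the maps of
Theorem~\ref{thm:E}.

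\section{Notation and background results}\label{sec:notation}

\subsection{Preliminaries}
The \emph{regular set} of $u$ is $\cR_u\coloneqq L\setminus\Crit(u)$.
On it, $\gamma\coloneqq\lambda^2g$ is the induced metric and $\II$ is the second
fundamental form, viewed as a tensor on $L$. Constants $C$ may change from line
to line and, unless we say otherwise, may depend on the map. We use the
interior $L^r$ and Schauder estimates for linear elliptic
systems~\cite[Chapters~5 and~7]{GM}, and the following three results.

\begin{theorem}[Uhlenbeck~\cite{Uhlenbeck}]\label{thm:uhlenbeck}
Let $v:B_r\subset\R^k\to\R^N$ minimize $\int|Dv|^k$ for its boundary values,
where the norm comes from a constant metric on $\R^k$. For $0<\rho\le r/2$,
\[
  \sup_{B_{r/2}}|Dv|+\Bigl(\frac r\rho\Bigr)^{\sigma_0}\osc_{B_\rho}Dv
  \le C\Bigl(r^{-k}\int_{B_r}|Dv|^k\Bigr)^{1/k}.
\]
Here $\sigma_0\in(0,1)$ and $C$ depend only on $k$, $N$ and bounds for the metric.
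\end{theorem}

\begin{theorem}[Moore~\cite{Moore}]\label{thm:moore}
If a connected manifold of dimension $d\ge2$ and constant curvature less than
$1$ has a minimal isometric immersion into the unit sphere $S^{2d-1}$, then it
is flat.
\end{theorem}

\begin{theorem}[{\cite[Chapter~IV, Section~6]{Kobayashi}; see~\cite[Lemma~6.2]{Il}}]
\label{thm:two-jet}
A smooth conformal local diffeomorphism of $(L^k,g)$, $k\ge3$, which has the
two-jet of the identity at a point is the identity near that point.
\end{theorem}

\subsection{Two operators on the cylinder}
Let $(S,g_S)$ be the unit sphere in $\R^k$. Let $\cY_l$ be the space of spherical
harmonics of degree $l$, on which $-\Delta_S$ equals
$\mu_l\coloneqq l(l+k-2)=(k-1)\alpha_l^2$. On $\R\times S$, with coordinates
$(t,\theta)$, we consider
\[
  \cL_0\coloneqq(k-1)\partial_t^2+\Delta_S,\qquad
  \cP_m\coloneqq\partial_t^2+k\alpha_m\partial_t+\mu_m+\Delta_S\quad(m\ge1).
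\]
They act on vector-valued functions componentwise. We call $\sigma$ a
\emph{root of degree $l$} of an operator if the operator annihilates
$e^{\sigma t}\cY_l$. The roots of $\cL_0$ are $\pm\alpha_l$. Those of $\cP_m$
solve
\begin{equation}\label{eq:roots}
  \sigma^2+k\alpha_m\sigma=\mu_l-\mu_m ,
\end{equation}
whose discriminant $(k-2)^2\alpha_m^2+4\mu_l$ is positive. So all roots are real.
Zero is a root in exactly one degree $l_0$, and we write $\sigma_+$ for the
least positive root. Since $\mu_{m+1}-\mu_m=2m+k-1$,
\[
  (l_0,\sigma_+)=(0,1)\ \text{ for }\cL_0,\qquad
  (l_0,\sigma_+)=(m,\eps_m)\ \text{ for }\cP_m .
\]
For $m\ge2$, the identity $k^2\alpha_m^2-(2m+k-2)^2=(k-2)^2(\alpha_m^2-1)$ gives
$1+k\alpha_m>2m+k-1$, and hence $\eps_m<1$.

For $1<r<\infty$ and $d>0$, and with $T\in\R$ fixed, we write
\[
  \|f\|_{j,r;t}\coloneqq\|f\|_{W^{j,r}([t-1,t]\times S)},\qquad
  \cK_d[X](t)\coloneqq\int_{-\infty}^Te^{-d|t-t'|}X(t')\,dt'.
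\]

\begin{lemma}\label{lem:linear}
Let $\cP$ be $\cL_0$ or $\cP_m$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sigma$ is not a root, then $\cP$ has a linear right inverse
$G_\sigma$ on $\R\times S$ such that
\[
  \sup_te^{-\sigma t}\|G_\sigma R\|_{2,r;t}\le C\sup_te^{-\sigma t}\|R\|_{0,r;t}.
\]
\item Let $f$ be defined for $t\le T$, with $\|f\|_{2,r;t}$ bounded and each
$f(t,\cdot)$ orthogonal to $\cY_{l_0}$. Then for some $C,d>0$,
\[
  \|f\|_{2,r;t}\le Ce^{dt}+C\,\cK_d\bigl[\|\cP f\|_{0,r;\cdot}\bigr](t)
  \qquad(t\le T).
\]
\item If in \textup{(b)} we have $\|\cP f\|_{0,r;t}=O(e^{\sigma t})$, where
$0<\sigma\ne\sigma_+$, then
$\|f\|_{2,r;t}=O(e^{\min\{\sigma,\sigma_+\}t})$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\sigma$ is not a root, then
$\cP:e^{\sigma t}W^{2,r}(\R\times S)\to e^{\sigma t}L^r(\R\times S)$ is an
isomorphism; see~\cite{LM}. Choose $d>0$ so that $[\sigma-d,\sigma+d]$ contains
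no root, and suppose that $R$ is supported in $[t'-1,t']\times S$. The solutions
for the two weights $\sigma\pm d$ coincide, as one sees by expanding their
difference in spherical harmonics. By translation invariance, this solution
$f'$ satisfies
\[
  \|f'\|_{2,r;t}\le Ce^{\sigma(t-t')-d|t-t'|}\|R\|_{0,r;t'}.
\]
Cutting a general $R$ into such pieces and summing proves~(a).

For (b), let $\chi(t)$ be a cutoff which equals $1$ for $t\le T-2$ and $0$ for
$t\ge T-1$. On functions orthogonal to $\cY_{l_0}$, the construction above also
works for $\sigma=0$. Applied to $R=\cP(\chi f)$, it gives a bounded solution
which satisfies the stated inequality. This solution equals $\chi f$, because a
bounded element of $\ker\cP$ has components only in $\cY_{l_0}$.

For (c), we may assume that $\sigma$ is not a root, after decreasing it slightly
if $\sigma>\sigma_+$. The function $\chi f-G_\sigma\cP(\chi f)$ lies in
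$\ker\cP$ and is orthogonal to $\cY_{l_0}$. It is bounded as $t\to-\infty$ and is
$O(e^{\sigma t})$ as $t\to+\infty$. It is therefore a finite sum of terms
$e^{\sigma't}Y(\theta)$ with roots $\sigma'\in(0,\sigma)$.
\end{proof}

\section{Regularity and the curvature identity}\label{sec:preliminaries}

We begin by placing all three classes in a Euclidean target.
A conformal $\phi$-curve $u$ minimizes $\int(k^{-k/2}|dv|^k\vol_g-v^*\phi)$ among
all maps $v$, since the integrand is nonnegative and vanishes for $v=u$.
The first variation gives \eqref{eq:H} with $k\,h(H,X)=-d\phi(X,\tau)$, where
$\tau$ is the oriented unit tangent $k$-vector. Thus in classes~(i) and~(ii),
\begin{equation}\label{eq:prescribed}
  H=\mathcal H(u,\tau)\quad\text{on }\cR_u ,
\end{equation}
where $\mathcal H$ is a smooth function on the bundle of oriented $k$-planes of $M$.

Now embed $M$ isometrically in some $\R^N$. Then \eqref{eq:H} still holds, after
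we add to $H$ the averaged trace over $\tau$ of the second fundamental form of
$M$. This term is locally bounded and has the form \eqref{eq:prescribed}.
From here on, $u$, $H$ and $\II$ take values in $\R^N$. Until
Section~\ref{sec:examples} we assume $k<q<\infty$, which is no loss since the
classes~(iii) decrease with $q$, and we set
\[
  \delta\coloneqq1-\frac kq\in(0,1).
\]

The first step of the next proof is Gr\"uter's argument~\cite{Gruter}; for
bounded $H$ in higher dimensions, compare Mou--Yang~\cite{MY}.

\begin{lemma}\label{lem:regularity}
Let $u\in W^{1,k}_{\mathrm{loc}}(L,\R^N)$ be weakly-conformal almost everywhere
and satisfy \eqref{eq:H}. Then $u\in C^{1,\sigma}_{\mathrm{loc}}$ for some
$\sigma>0$. The exponent and the local H\"older norms of $du$ are controlled by
local bounds for $g$, $\lambda$ and $\int|H|^q\lambda^k$. Moreover
$u\in W^{2,q}_{\mathrm{loc}}(\cR_u)$, and $u$ is smooth on $\cR_u$ if
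\eqref{eq:prescribed} holds.
\end{lemma}
\begin{proof}
In a relatively compact chart, let $B_r\coloneqq B(x_0,r)$ and
$E(r)\coloneqq\int_{B_r}\lambda^k\,d\vol_g$. We take $r$ small, so that $E(r)$
is small uniformly in $x_0$. By Fubini's theorem and Morrey's inequality, there
is $r'\in(r/2,r)$ such that $u$ is continuous on $\partial B_{r'}$ and
$\Gamma\coloneqq u(\partial B_{r'})$ has diameter at most $CE(r)^{1/k}$.

The Jacobian of $u$ is $\lambda^k$. By the area formula, the pushforward $\mu$
of $\lambda^k\,d\vol_g|_{B_{r'}}$ is the weight of an integer rectifiable
varifold. Test \eqref{eq:H} on $B_{r'}$ with $X\circ u$, where
$X\in C^1_c(\R^N\setminus\Gamma,\R^N)$. This shows that the generalized mean
curvature of the varifold is bounded in $L^q(\mu)$ outside $\Gamma$. For
$\mu$-almost every $y$ the density is at least one, and the monotonicity
formula~\cite[Theorem~17.7]{SimonGMT} gives
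\[
  |B_1|^{1/q}\le\bigl(\rho^{-k}E(r)\bigr)^{1/q}+C\rho^\delta
  \qquad(0<\rho<\dist(y,\Gamma)).
\]
Hence $\dist(y,\Gamma)\le C_1E(r)^{1/k}$. The function
$(\dist(u,\Gamma)-C_1E(r)^{1/k})_+\in W^{1,k}_0(B_{r'})$ thus vanishes almost
everywhere on $\{du\ne0\}$. So its gradient is zero and it vanishes identically.
We conclude that $\osc_{B_{r/2}}u\le CE(r)^{1/k}$.

Let $v$ minimize the $k$-energy of the constant metric $g(x_0)$ on $B_{r/2}$,
with boundary values $u$. It takes values in the closed convex hull of
$u(B_{r/2})$, so $|u-v|\le CE(r)^{1/k}$. Test both equations with $u-v$, and use
the monotonicity of $\xi\mapsto|\xi|^{k-2}\xi$ and
$\int_{B_r}|H|\lambda^k\le CE(r)^{1-1/q}$. This gives
\begin{equation}\label{eq:comparison}
  \int_{B_{r/2}}|Du-Dv|^k\le C\bigl(r+E(r)^{\delta/k}\bigr)E(r).
\end{equation}
By Theorem~\ref{thm:uhlenbeck},
$E(\rho)\le C((\rho/r)^k+r+E(r)^{\delta/k})E(r)$ for $\rho\le r/4$. Iterating, we get
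$E(r)\le C_\eta r^{k-\eta}$ for each $\eta\in(0,1)$. A second use of
Theorem~\ref{thm:uhlenbeck} and \eqref{eq:comparison} gives
\[
  \rho^{-k}\int_{B_\rho}|Du-Dv(x_0)|^k
  \le Cr^{-\eta}\Bigl(\bigl(\tfrac\rho r\bigr)^{k\sigma_0}
  +\bigl(\tfrac r\rho\bigr)^kr^{\delta/2}\Bigr).
\]
For $\rho=r^{1+\delta/(4k)}$ and $\eta=\sigma_0\delta/8$, the right side is bounded
by a positive power of $\rho$. Campanato's criterion gives
$u\in C^{1,\sigma}_{\mathrm{loc}}$. A bound for $\lambda$ gives $E(r)\le Cr^k$,
which makes all constants uniform.

On $\cR_u$, equation~\eqref{eq:H} is a smooth, locally uniformly elliptic system
with right side in $L^q_{\mathrm{loc}}$. The difference quotients of $u$ solve
linear systems in divergence form with equicontinuous coefficients. The
$W^{1,q}$ estimate for these gives $u\in W^{2,q}_{\mathrm{loc}}(\cR_u)$. Under
\eqref{eq:prescribed}, Schauder theory gives smoothness.
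\end{proof}

On $\cR_u$, equation~\eqref{eq:H} now reads $\Delta_\gamma u=kH$. So
$H=\frac1k\tr_\gamma\II$ almost everywhere.

\begin{remark}\label{rem:broader}
Suppose that $u$ is $C^1$, weakly-conformal and smooth on $\cR_u$, and that its
mean curvature is bounded on $K\cap\cR_u$ for each compact $K\subset L$.
Then \eqref{eq:H} holds on all of $L$. Indeed, the Gauss equation bounds the
scalar curvature of $\gamma$ from above, so $f\coloneqq\lambda^{(k-2)/2}$
satisfies $\Delta_gf\ge-Cf$ on $K\cap\cR_u$. Test this with
$\chi^2(f-\eta)_+$, where $\chi$ is a cutoff, and let $\eta\to0$. We get
$df\in L^2(K\cap\cR_u)$. Now cut off \eqref{eq:H} between the levels
$\lambda=\eta$ and $\lambda=2\eta$. The error is at most
$C\int_{K\cap\{\eta<\lambda<2\eta\}}\lambda^{k/2}|df|$, which tends to $0$.
\end{remark}

Fix $p\in L$ and translate so that $u(p)=0$. Write normal coordinates at $p$ as
$x=e^t\theta$, with $\theta\in S$ and $t\le T$. We shall decrease $T<0$ finitely
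many times. We have
\[
  \hat g\coloneqq|x|^{-2}g=dt^2+g_t,\qquad
  \gamma=e^{2w}\hat g,\qquad e^w\coloneqq|x|\lambda ,
\]
where $g_t-g_S$ and all its derivatives are $O(e^{2t})$. At critical points
$w=-\infty$. Equation~\eqref{eq:H} is conformally invariant and becomes
\begin{equation}\label{eq:H-cylinder}
  \dv_{\hat g}\bigl(e^{(k-2)w}du\bigr)=ke^{kw}H .
\end{equation}
We write $d_S$ for the differential along $S$, and set
\[
  b\coloneqq\partial_t\log\sqrt{\det g_t}=O(e^{2t}),\qquad
  \cL\coloneqq(k-1)\partial_t^2+b\,\partial_t+\Delta_{g_t},\qquad
  \kappa\coloneqq e^w|H|.
\]
Since $\kappa^q\,d\vol_{\hat g}=e^{(q-k)w}|H|^q\lambda^k\,d\vol_g$ and $\lambda$
is bounded,
\begin{equation}\label{eq:kappa}
  \|\kappa\|_{0,q;t}\le C\sup_{[t-1,t]\times S}e^{\delta w}\le Ce^{\delta t}.
\end{equation}

\begin{lemma}\label{lem:gauss}
On the regular set, $w\in W^{2,q/2}_{\mathrm{loc}}$ and
\begin{equation}\label{eq:gauss}
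  \cL w+(k-2)|d_Sw|_{g_t}^2
  =e^{-2w}|\II(\partial_t,\cdot)|_{\hat g}^2-kH\cdot\II(\partial_t,\partial_t)
  +\Ric_{\hat g}(\partial_t,\partial_t).
\end{equation}
The last term is $O(e^{2t})$, and it vanishes if $g$ is flat.
\end{lemma}
\begin{proof}
The conformal change formula is
\[
  \Ric_\gamma=\Ric_{\hat g}-(k-2)(\nabla_{\hat g}^2w-dw\otimes dw)
  -\bigl(\Delta_{\hat g}w+(k-2)|dw|_{\hat g}^2\bigr)\hat g .
\]
We evaluate it on $(\partial_t,\partial_t)$. The $t$-lines are $\hat g$-geodesics
and the terms $w_t^2$ cancel, so
\[
  \Ric_\gamma(\partial_t,\partial_t)
  =\Ric_{\hat g}(\partial_t,\partial_t)-\cL w-(k-2)|d_Sw|_{g_t}^2 .
\]
By the Gauss equation, the left side equals
$kH\cdot\II(\partial_t,\partial_t)-e^{-2w}|\II(\partial_t,\cdot)|^2_{\hat g}$.
Both formulas hold in the sense of distributions. To see this, approximate $w$
in $W^{1,q}$ for the first and $u$ in $W^{2,q}$ for the second, and note that
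the Ricci tensor depends continuously, as a distribution, on a $W^{1,q}$ metric.
This proves \eqref{eq:gauss}. It shows that $\cL w\in L^{q/2}_{\mathrm{loc}}$, and
so $w\in W^{2,q/2}_{\mathrm{loc}}$. The last assertion holds because
$\Ric(\partial_t,\partial_t)=0$ for the product metric $dt^2+g_S$.
\end{proof}

\section{Discreteness of the critical set and the fibres}\label{sec:discrete}

We show that
\[
  F(t)\coloneqq\max_{\theta\in S}w(t,\theta)
\]
is convex up to small corrections. This gives $u$ a finite order at $p$. The
strong maximum principle then identifies the blow-ups.

\begin{lemma}\label{lem:growth}
Suppose $p\in\overline{\cR_u}$. Then $F$ is finite on $(-\infty,T]$, and there is
$\alpha\in[1,\infty)$ such that
\begin{gather}
  F(t+s)-F(t)\to\alpha s\quad\text{as }t\to-\infty,
  \text{ locally uniformly in }s\in\R,\label{eq:slope}\\
  F(t+s)-F(t)\le\alpha s+C\qquad(t\le T,\ s\le0).\label{eq:slope-bound}
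\end{gather}
\end{lemma}
\begin{proof}
Completing the square shows that the right side of \eqref{eq:gauss} is at least
$-V/(k-2)$, where $V\coloneqq C(\kappa^2+e^{2t})$. By \eqref{eq:kappa},
$\|V\|_{0,q/2;t}\le Ce^{\delta t}$.

We first construct a positive solution of $\cL\omega+V\omega=0$. Let $G_\delta$
be the right inverse of $\cL_0$ from Lemma~\ref{lem:linear}(a), and consider
\[
  \zeta\longmapsto
  G_\delta\Bigl(\mathbf 1_{\{t\le T\}}\bigl((\cL_0-\cL)\zeta-V\zeta-V\bigr)\Bigr).
\]
The coefficients of $\cL_0-\cL$ are $O(e^{2t})$, and $W^{2,q/2}\subset C^0$ because
$q>k$. So for sufficiently negative $T$, this map is a contraction in the norm
$\sup_te^{-\delta t}\|\zeta\|_{2,q/2;t}$. Its fixed point gives a solution
$\omega\coloneqq1+\zeta=1+O(e^{\delta t})$. Decrease $T$ so that $\omega\ge\frac12$.
We may also assume that $\hat t\coloneqq t-e^t$ is increasing and satisfies
$\cL\hat t=-(k-1)e^t+O(e^{2t})\le0$.

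Let $\ell\coloneqq a\hat t+a'$ with $a\ge0$, and set $\Phi\coloneqq e^{(k-2)(w-\ell)}$.
This function is continuous and vanishes exactly at the critical points. On the
regular set,
\[
  \cL\Phi=(k-2)\Phi\Bigl(\cL w-a\cL\hat t+(k-2)|d_Sw|_{g_t}^2
  +(k-2)(k-1)(w_t-\ell_t)^2\Bigr)\ge-V\Phi .
\]
Hence $\Psi\coloneqq\Phi/\omega$ satisfies there
\[
  \dv_{\hat g}\Bigl(\omega^2\bigl(\nabla_{\hat g}\Psi+(k-2)\Psi_t\,\partial_t\bigr)\Bigr)
  -(k-2)b\,\omega^2\Psi_t=\omega\cL\Phi-\Phi\cL\omega\ge0 .
\]
Suppose $\Psi\le1$ at $t=t_1$ and at $t=t_2$. For $\eta>0$, the part of
$\{\Psi>1+\eta\}$ between these levels is relatively compact in the regular part
of $(t_1,t_2)\times S$. By the weak maximum principle~\cite[Theorem~8.1]{GT}, it
is empty. In terms of
$\widetilde F(t)\coloneqq\max_S\bigl(w-\frac1{k-2}\log\omega\bigr)$, we have shown:
\[
  \text{if }\widetilde F\le\ell\text{ at }t_1\text{ and }t_2,
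  \text{ then }\widetilde F\le\ell\text{ on }[t_1,t_2].
\]

Since $\lambda$ is bounded, $\widetilde F(t)\le t+C$. Taking $a=0$ and letting
$t_1\to-\infty$, we see that $\widetilde F$ is nondecreasing. There are regular
points arbitrarily near $p$, so $\widetilde F$ is finite. Its chords, as a
function of $\hat t$, have nonnegative slope and can serve as $\ell$. Thus
$\widetilde F$ is convex in $\hat t$. Its slopes decrease to a limit $\alpha$ as
$t\to-\infty$, and $\widetilde F\le t+C$ forces $\alpha\ge1$. Both assertions
follow, because $\widetilde F-F$ and $\hat t-t$ are bounded and tend to $0$.
\end{proof}

\begin{proposition}\label{prop:blow-up}
Suppose $p\in\overline{\cR_u}$. Then $\alpha=\alpha_m$ for some $m\ge1$. Every
sequence $t_j\to-\infty$ has a subsequence along which
\[
  u_j(t,\theta)\coloneqq e^{-F(t_j)}u(t_j+t,\theta)\longrightarrow e^{\alpha t}Q(\theta)
  \quad\text{in }C^1_{\mathrm{loc}}\cap W^{2,q}_{\mathrm{loc}}(\R\times S).
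\]
Here $Q:(S,g_S)\to\R^N$ is an isometric immersion with components in $\cY_m$
and $|Q|=1/\alpha$.
\end{proposition}
\begin{proof}
The map $u_j$ solves \eqref{eq:H-cylinder} for a translate of $\hat g$, and these
translates converge smoothly to $dt^2+g_S$. The corresponding data are
$w_j=w(t_j+\cdot)-F(t_j)$ and $H_j=e^{F(t_j)}H(t_j+\cdot)$, so
\[
  \int|H_j|^qe^{kw_j}\le Ce^{(q-k)F(t_j)}\longrightarrow0 .
\]
By \eqref{eq:slope}, $du_j$ is locally bounded. Integrating
\eqref{eq:slope-bound} along the $t$-lines gives $|u_j|\le Ce^{\alpha t}$ for
$t\le0$. By Lemma~\ref{lem:regularity}, a subsequence converges in
$C^1_{\mathrm{loc}}$ to a weakly-conformal map $u_\infty$ on the product cylinder
with $H_\infty=0$. By \eqref{eq:slope}, $\max_Sw_\infty(t,\cdot)=\alpha t$ for
every $t$.

The continuous function $e^{(k-2)(w_\infty-\alpha t)}$ therefore attains its
maximum $1$. Where it is positive, it is smooth and, by \eqref{eq:gauss}, a
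subsolution of $\cL_0$. By the strong maximum principle, the set where it equals
$1$ is open. This set is also closed, so $w_\infty\equiv\alpha t$.

It follows that $Q\coloneqq e^{-\alpha t}u_\infty$ is bounded on $\R\times S$, and
\eqref{eq:H-cylinder} becomes
\[
  Q_{tt}+k\alpha Q_t+(k-1)\alpha^2Q+\Delta_SQ=0 .
\]
The component of $Q$ in $\cY_l$ is a bounded solution of an ordinary
differential equation with two distinct real exponents. It vanishes unless
$\mu_l=(k-1)\alpha^2$, and in that case it is constant. Since $Q\ne0$, we get
$\alpha=\alpha_m$ and $Q=Q(\theta)$. The remaining properties of $Q$ express that
$u_\infty$ induces the metric $e^{2\alpha t}(dt^2+g_S)$.

Finally, $du_\infty$ never vanishes. Write the equations for $u_j$ and $u_\infty$
in nondivergence form and subtract them. On compact sets, $u_j-u_\infty$ then
solves a uniformly elliptic linear system with equicontinuous coefficients,
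whose right side tends to $0$ in $L^q$. This gives convergence in
$W^{2,q}_{\mathrm{loc}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The limits in Proposition~\ref{prop:blow-up} and their differentials vanish
nowhere on $\{0\}\times S$. So each $p\in\overline{\cR_u}$ has a punctured
neighborhood on which $du\ne0$ and $u\ne u(p)$. In particular,
$\overline{\cR_u}$ is open. It is nonempty because $u$ is nonconstant, so it
equals $L$. The theorem follows.
\end{proof}

\section{The normal form at a critical point}\label{sec:normal-form}

Let $u$ be nonconstant and $p\in\Crit(u)$, and let $\alpha=\alpha_m$ be as in
Proposition~\ref{prop:blow-up}. We introduce a quantity $X(t)$ which measures how
far $u$ is from being homogeneous at scale $e^t$. It does not refer to any
particular cone. We then bound $X$ by averages of $X^2$.

Set
\[
  U\coloneqq e^{-\alpha t}u,\qquad\psi\coloneqq w-\alpha t,\qquad
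  A(t)\coloneqq e^{F(t)-\alpha t}.
\]
Write $U=U^m+z$, where $U^m(t,\cdot)$ is the component of $U(t,\cdot)$ in $\cY_m$.
Write $\psi=\bar\psi+\psi^\circ$, where $\bar\psi(t)$ is the mean over $(S,g_S)$.
Define
\[
  X(t)\coloneqq\|d\psi\|_{0,q;t}
  +A(t)^{-1}\bigl(\|U_t\|_{1,q;t}+\|z\|_{2,q;t}\bigr).
\]
By Proposition~\ref{prop:blow-up}, $X(t)\to0$ as $t\to-\infty$. After we decrease
$T$, the same proposition shows that $X$ is bounded, that
$\|U\|_{2,q;t}\le CA(t)$, and that $e^\psi$ and $|U|$ are comparable to $A(t)$ on
$[t-1,t]\times S$. By Lemma~\ref{lem:growth}, $A$ is bounded and varies slowly:
for each $\eta>0$,
\begin{equation}\label{eq:slow}
  A(t')\le C_\eta e^{\eta|t-t'|}A(t)\qquad(t,t'\le T).
\end{equation}
At this stage $A$ could still tend to $0$.

\begin{lemma}\label{lem:system}
The norms $\|\psi^\circ\|_{2,q/2;t}$ are bounded, and for $t\le T$,
\begin{align}
  \|\cL_0\psi^\circ\|_{0,q/2;t}
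  &\le C\bigl(X(t)^2+\|\kappa\|_{0,q;t}^2+e^{2t}\bigr),\label{eq:system-1}\\
  \|d\psi\|_{0,q;t}
  &\le C\bigl(\|\psi^\circ\|_{2,q/2;t}+X(t)^2+e^{2t}\bigr),\label{eq:system-2}\\
  \|\cP_mU\|_{0,q;t}
  &\le CA(t)\bigl(\|d\psi\|_{0,q;t}+\|\kappa\|_{0,q;t}+e^{2t}\bigr).\label{eq:system-3}
\end{align}
\end{lemma}
\begin{proof}
We work on $[t-1,t]\times S$ and abbreviate $A=A(t)$ and $X=X(t)$. For any vector
$Y$, the derivative $\partial_Yu$ is tangent to the image. Hence
\[
  \II(\partial_t,Y)=\bigl(\partial_Y(u_t-\alpha u)\bigr)^\perp
  =\bigl(\partial_Y(e^{\alpha t}U_t)\bigr)^\perp ,
\]
and so $\|e^{-w}\II(\partial_t,\cdot)\|_{0,q;t}\le CX$. Since $d_Sw=d_S\psi$,
identity~\eqref{eq:gauss} gives
\[
  \|\cL w\|_{0,q/2;t}\le C\bigl(X^2+\|\kappa\|_{0,q;t}^2+e^{2t}\bigr).
\]
By interior estimates, $\|w-F(t)\|_{2,q/2;t}\le C$ after we decrease $T$. This
bounds $\psi^\circ$ and shows that $\|(\cL-\cL_0)w\|_{0,q/2;t}\le Ce^{2t}$.
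Subtracting the spherical mean from $\cL_0w=\cL_0\psi$ gives \eqref{eq:system-1}.

For \eqref{eq:system-2}, the embedding $W^{2,q/2}\subset W^{1,q}$ controls
$d\psi^\circ$. It remains to bound $\bar\psi'$. Let
$\varrho\coloneqq\tr_{g_S}g_t$, so that $\varrho-(k-1)$ and $\varrho_t$ are
$O(e^{2t})$. Conformality gives
\[
  |U_t+\alpha U|^2=e^{2\psi},\qquad|d_SU|_{g_S}^2=\varrho\,e^{2\psi}.
\]
Integrating the second identity over $(S,g_S)$, we get
\begin{equation}\label{eq:balance}
  \int_S\varrho\,e^{2\psi}=\mu_m\int_S|U|^2+B,\qquad
  B\coloneqq\int_S\bigl(|d_Sz|^2-\mu_m|z|^2\bigr).
\end{equation}
By Morrey's inequality, $|z|+|dz|+|U_t|\le CAX$. Insert the first identity into
\eqref{eq:balance}. Since $\mu_m=(k-1)\alpha^2$, the terms $\int_S|U|^2$ cancel,
and what is left gives
\[
  \Bigl|\int_SU\cdot U_t\Bigr|\le CA^2\bigl(X^2+e^{2t}\bigr).
\]
Now differentiate \eqref{eq:balance}:
\[
  2\int_S\varrho\,e^{2\psi}\bigl(\bar\psi'+\psi^\circ_t\bigr)
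  =2\mu_m\int_SU\cdot U_t+B'-\int_S\varrho_t\,e^{2\psi}.
\]
We have $|B'|\le CAX\int_S(|z_t|+|d_Sz_t|)$, so
$\|B'\|_{L^q(t-1,t)}\le CA^2X^2$. The weight $\varrho\,e^{2\psi}$ is comparable to
$A^2$. Solving for $\bar\psi'$ proves \eqref{eq:system-2}.

Finally, \eqref{eq:H-cylinder} says that
$\Delta_{\hat g}u+(k-2)\alpha u_t+(k-2)\langle d\psi,du\rangle_{\hat g}=ke^{2w}H$.
Multiplying by $e^{-\alpha t}$ gives
\[
  |\cP_mU|\le Ce^\psi\bigl(|d\psi|+\kappa\bigr)
  +Ce^{2t}\bigl(|U|+|dU|+|\nabla^2U|\bigr),
\]
which implies \eqref{eq:system-3}.
\end{proof}

The component $U^m$ is not covered by Lemma~\ref{lem:linear}(b). However,
$U^m_{tt}+k\alpha U^m_t=(\cP_mU)^m$ and $U^m_t$ is bounded, so
\begin{equation}\label{eq:neutral}
  U^m_t(t)=\int_{-\infty}^te^{-k\alpha(t-t')}(\cP_mU)^m(t')\,dt'.
\end{equation}

\begin{proposition}\label{prop:decay}
There is $\sigma>0$ such that $X(t)=O(e^{\sigma t})$.
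\end{proposition}
\begin{proof}
In this proof, $d>0$ is decreased finitely many times. Apply
Lemma~\ref{lem:linear}(b) to $\psi^\circ$. With \eqref{eq:system-1},
\eqref{eq:system-2} and \eqref{eq:kappa}, this gives
\[
  \|d\psi\|_{0,q;t}\le C\bigl(e^{dt}+X^2+\cK_d[X^2]\bigr).
\]
Next apply Lemma~\ref{lem:linear}(b) to $z$, and \eqref{eq:neutral} to $U^m_t$:
\[
  \|U_t\|_{1,q;t}+\|z\|_{2,q;t}
  \le C\Bigl(e^{dt}+\|\cP_mU\|_{0,q;t}
  +\cK_d\bigl[\|\cP_mU\|_{0,q;\cdot}\bigr]\Bigr).
\]
We insert \eqref{eq:system-3} and divide by $A(t)$. By \eqref{eq:slow}, the
factors $A(t')/A(t)$ and $1/A(t)$ are absorbed by decreasing $d$. Moreover,
$\cK_d\circ\cK_d\le C\cK_{d/2}$ on nonnegative functions. We arrive at
\begin{equation}\label{eq:quadratic}
  X\le C\bigl(e^{dt}+X^2+\cK_d[X^2]\bigr)\qquad(t\le T).
\end{equation}

For $\eta>0$, let $\Lambda_\eta\coloneqq\sup_{t\le T}X(t)/(e^{dt/2}+\eta)$, which is
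finite. We have $\cK_d[e^{dt/2}+\eta]\le C(e^{dt/2}+\eta)$. Since $X$ is bounded
and tends to $0$, for each $a>0$ there is $C_a$ with
$X^2\le aX+C_ae^{dt/2}$. Thus \eqref{eq:quadratic} gives
$\Lambda_\eta\le C(1+C_a)+Ca\Lambda_\eta$, with $C$ independent of $a$ and $\eta$.
Choose $a$ with $Ca\le\frac12$ and let $\eta\to0$.
\end{proof}

It remains to raise the rate to its optimal value.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The derivative of $\log\|U(t,\cdot)\|_{L^2(S)}$ is $O(X)$, which is integrable
by Proposition~\ref{prop:decay}. So $A$ is bounded below by a positive constant.
Hence $\lambda=e^\psi|x|^{\alpha-1}$ is comparable to $|x|^{\alpha-1}$. Since
$\lambda(p)=0$, we get $\alpha>1$, that is, $m\ge2$. Also, \eqref{eq:kappa}
improves to $\|\kappa\|_{0,q;t}=O(e^{\alpha\delta t})$.

Fix $\eps$ with $0<\eps\le\eps_m$ and $\eps<\alpha\delta$, and recall that
$\eps_m<1$. Suppose $X=O(e^{\sigma t})$ with $\sigma>0$, and choose
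$\sigma'\ne\eps_m$ with
\[
  \min\{\tfrac32\sigma,\eps\}<\sigma'<\min\{2\sigma,\alpha\delta,1\}.
\]
By \eqref{eq:system-1} and Lemma~\ref{lem:linear}(c),
$\|\psi^\circ\|_{2,q/2;t}=O(e^{\sigma't})$. By \eqref{eq:system-2} and
\eqref{eq:system-3}, the same bound holds for $\|d\psi\|_{0,q;t}$ and
$\|\cP_mU\|_{0,q;t}$. Then Lemma~\ref{lem:linear}(c) for $z$ and
\eqref{eq:neutral} give $X=O(e^{\min\{\sigma',\eps_m\}t})$. So we may replace
$\sigma$ by $\min\{\frac32\sigma,\eps\}$. After finitely many steps,
$X=O(e^{\eps t})$.

It follows that $|z|+|dz|+|U^m_t|=O(e^{\eps t})$. Hence $U^m(t,\cdot)$ converges
to some $P$ with components in $\cY_m$, and $|U-P|+|d(U-P)|=O(e^{\eps t})$.
Extending $P$ to a harmonic polynomial, we obtain \eqref{eq:normal-form} in $\R^N$.
If $q=\infty$ in the statement, we use a finite $q$ with $\alpha\delta>\eps_m$.

As a limit of rescalings of $u$, the map $u_0$ takes values in $T_{u(p)}M$.
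Passing to normal coordinates on $M$ changes $u$ and $|x|Du$ by
$O(|x|^{2\alpha})$, which does not affect the estimate. The estimate determines
$m$ and $P$. The map $P|_S$ is a positive multiple $cQ$ of a map $Q$ from
Proposition~\ref{prop:blow-up}. So $u_0$ is weakly-conformal with dilation
$c|x|^{\alpha-1}$. It is $k$-harmonic away from $0$, and hence across $0$ because
$du_0$ is bounded. The map $\alpha Q:(S,\alpha^2g_S)\to S^{n-1}$ is an isometric
immersion by eigenfunctions with eigenvalue $k-1$, so it is
minimal~\cite{Takahashi}. In class~(i), the equation $u^*\phi=\lambda^k\vol_g$
passes to the $C^1$ limit.

For \eqref{eq:normal-form-smooth}, consider
$u^s\coloneqq e^{-\alpha s}u(s+\cdot,\cdot)$ on a fixed slab, as $s\to-\infty$.
These maps are bounded in $W^{2,q}$, and $|du^s|$ is bounded below. By
\eqref{eq:prescribed} and Schauder estimates, they are bounded in every $C^j$.
They therefore solve the $k$-harmonic system of the product metric up to an error
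which is $O(e^{2s}+e^{\alpha s})$ in every $C^j$, while $u_0$ solves it exactly.
So $u^s-u_0$ solves a linear elliptic system with this error as right side, and
with coefficients bounded in every $C^j$. It is $O(e^{\eps_ms})$ in $C^0$, and
hence in every $C^j$ on a smaller slab.
\end{proof}

\section{Optimal regularity}\label{sec:optimal}

Each part of Theorem~\ref{thm:C} is now a statement about the model $u_0$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(a) Suppose $u$ is $C^{j,\beta}$ near $p$ with $j+\beta>\alpha_m$. By
\eqref{eq:normal-form}, its Taylor polynomial differs from $u_0$ by
$o(|x|^{\alpha_m})$. So $u_0$ is a homogeneous polynomial of degree $\alpha_m<m$.
The restriction of such a polynomial to $S$ is orthogonal to $\cY_m$. This
contradicts $P\ne0$.

Conversely, in classes~(i) and~(ii), \eqref{eq:normal-form-smooth} gives
$|D^iu|\le C_i|x|^{\alpha_m-i}$ for all $i$. Let $j+\beta=\alpha_m$. The
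derivatives of order at most $j$ extend continuously by $0$ at the origin. We
claim that $|D^ju(x)-D^ju(y)|\le C|x-y|^\beta$. If $|x-y|\ge\frac12|x|$, this
follows from the bound with $i=j$. Otherwise it follows from the bound with
$i=j+1$. Since $u$ is smooth on $\cR_u$ and $\alpha_m\ge\alpha_2=1+\beta_k$, the
last assertion follows.

(b) A smooth map has no critical point by~(a). If $n\le2k-2$, a critical point
gives a minimal isometric immersion of a $(k-1)$-sphere of curvature
$\alpha_m^{-2}\in(0,1)$ into $S^{n-1}\subset S^{2(k-1)-1}$. This contradicts
Theorem~\ref{thm:moore}.

(c) If $m$ is even, then $u_0(-x)=u_0(x)$. So the form
$u_0^*\phi_{u(p)}=c^k|x|^{k(\alpha_m-1)}\vol$ is invariant under $x\mapsto-x$,
and $k$ must be even. For $k=3$ we conclude that $\alpha_m\ge\alpha_3=\sqrt6$,
and we apply~(a).
\end{proof}

\section{Strong two-map unique continuation}\label{sec:continuation}

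We write one image as a normal graph over the other. The equation of this graph
has a potential of critical size, which comes from the curvature of the cone.
By Theorem~\ref{thm:B}, the potential converges exponentially as $t\to-\infty$.
It is also symmetric, and these two facts suffice.

We call a smooth object on $(-\infty,T]\times S$ \emph{negligible} if it and all
its derivatives are $O(e^{jt})$ for every $j$.

\begin{lemma}\label{lem:frequency}
Consider a Euclidean vector bundle over $((-\infty,T]\times S,\hat g)$, with a
metric connection $\nabla$ of curvature $R^\nabla$ and a bounded symmetric
endomorphism $\cV$. Assume that
$|R^\nabla(\partial_t,\cdot)|+|\nabla_t\cV|\le Ce^{\eps t}$, where $0<\eps\le1$.
If a negligible section $\zeta$ satisfies
\begin{equation}\label{eq:inequality}
  |\nabla_t\nabla_t\zeta+\Delta^\nabla_{g_t}\zeta+\cV\zeta|
  \le Ce^{\eps t}\bigl(|\zeta|+|\nabla\zeta|\bigr),
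\end{equation}
then $\zeta=0$.
\end{lemma}
\begin{proof}
Write $\zeta'\coloneqq\nabla_t\zeta$. We define five functions of $t$ by
integrating over $(-\infty,t]\times S$ against $d\vol_{\hat g}$:
\begin{gather*}
  I\coloneqq\int|\zeta|^2,\qquad J\coloneqq\int\langle\zeta,\zeta'\rangle,\qquad
  K\coloneqq\int|\zeta'|^2,\\
  W\coloneqq\int\bigl(|\nabla_S\zeta|^2-\langle\cV\zeta,\zeta\rangle\bigr),\qquad
  E\coloneqq\int\bigl(|\zeta|^2+|\nabla\zeta|^2\bigr).
\end{gather*}
They satisfy
\begin{equation}\label{eq:identities}
  I'=2J+O(e^{\eps t})I,\qquad
  J'=K+W+O(e^{\eps t})\sqrt{IE},\qquad
  (K-W)'=O(e^{\eps t})E .
\end{equation}
In each case the left side is an integral over $\{t\}\times S$. We differentiate
it once more, integrate by parts on $S$, and integrate back from $-\infty$. For
the third identity, the symmetry of $\cV$ and the bounds for $\partial_tg_t$,
$R^\nabla(\partial_t,\cdot)$ and $\nabla_t\cV$ give
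\[
  (K-W)''=2\int_{\{t\}\times S}
  \langle\zeta',\zeta''+\Delta^\nabla_{g_t}\zeta+\cV\zeta\rangle+O(e^{\eps t})E',
\]
and this is $O(e^{\eps t})E'$ by \eqref{eq:inequality}.

Since $E\le K+W+CI$, the second identity gives $E\le2J'+CI$. Since $I'\ge0$, the
first gives $J\ge-CI$. Integrating the third identity and then integrating by
parts, we get
\[
  |K-W|\le C\int_{-\infty}^te^{\eps s}\bigl(2J'(s)+CI(s)\bigr)\,ds
  \le Ce^{\eps t}\bigl(|J|+I\bigr).
\]
As $|J|\le\sqrt{IK}$, it follows that $E\le C(K+I)$ and
$J'\ge2K-Ce^{\eps t}(\sqrt{IK}+I)$.

Suppose $I(T)>0$, and write $\{I>0\}=(t_0,T]$ with $t_0\ge-\infty$. On this
interval, set $\cN\coloneqq J/I$ and $D\coloneqq\sqrt{K/I}-|\cN|\ge0$. Then
\[
  \cN'\ge2\frac KI-2\cN^2-Ce^{\eps t}\bigl(D+|\cN|+1\bigr)
  \ge2D^2-Ce^{\eps t}\bigl(D+|\cN|+1\bigr)
  \ge-Ce^{\eps t}\bigl(|\cN|+1\bigr).
\]
Integrating backwards from $T$ shows that $\cN$ is bounded above. So
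$(\log I)'\le C$, and $I(t)\ge ce^{Ct}$ on $(t_0,T]$ with $c>0$. If $t_0$ is
finite, this contradicts $I(t_0)=0$. Otherwise it contradicts the decay of $\zeta$.
\end{proof}

\begin{proposition}\label{prop:local-uc}
Let $u,v$ and $p$ be as in Theorem~\ref{thm:D}, with $u$ and $v$ nonconstant.
Then $u=v$ near $p$.
\end{proposition}
\begin{proof}
Apply \eqref{eq:normal-form-smooth} in $\R^N$, or Taylor's theorem at a regular
point. For some $\eps\in(0,1]$, both maps have the form
\begin{equation}\label{eq:common}
  e^{\alpha t}\bigl(P(\theta)+O(e^{\eps t})\bigr),
\end{equation}
where the bound also holds for all derivatives of the error. By hypothesis, they
have the same $\alpha\ge1$ and the same $P$. Interpolating between the decay of
$v-u$ and the derivative bounds in \eqref{eq:common}, we see that $v-u$ is
negligible.

For $y=(t,\theta)$, consider the equation $e^{-2\alpha t}du_y^{\,T}(v(y')-u(y))=0$
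for $y'$ near $y$. Its left side is bounded in every $C^j$ and is negligible on
the diagonal. Its derivative in $y'$ is uniformly invertible there. After we
decrease $T$, the implicit function theorem gives a smooth solution
$y'=\Theta(y)$ which differs negligibly from the identity. In the coordinates $x$,
the map $\Theta$ therefore extends smoothly across $p$, with the Taylor series of
the identity. Moreover,
\[
  \xi\coloneqq v\circ\Theta-u
\]
is a negligible section of the normal bundle of $u$.

Let $\pi$ be the normal projection of $u$, let $\nabla$ be its normal connection,
and set
\[
  \cA\xi\coloneqq\gamma^{ii'}\gamma^{jj'}(\II_{ij}\cdot\xi)\,\II_{i'j'}.
\]
A tilde marks the quantities of the immersion $u+\xi$. We have
\[
  k\widetilde H=\widetilde\gamma^{\,ij}\,\widetilde\pi
  \bigl(\II_{ij}+(\operatorname{Hess}_\gamma\xi)_{ij}\bigr),\qquad
  \widetilde\gamma_{ij}=\gamma_{ij}-2\,\II_{ij}\cdot\xi+\partial_i\xi\cdot\partial_j\xi .
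\]
Apply $\pi$ to the first formula, and use
$\pi-\pi\widetilde\pi\pi=\pi(\pi-\widetilde\pi)^2\pi$ and
$\pi\Delta_\gamma\xi=\Delta^\nabla_\gamma\xi-\cA\xi$. This gives
\[
  \Delta^\nabla_\gamma\xi+\cA\xi=k\pi(\widetilde H-H)+R .
\]
Each term of $R$ is at least quadratic in $\xi$ and its derivatives, and is at
most linear in the second derivatives. So $|R|\le C_je^{jt}(|\xi|+|d\xi|_{\hat g})$
for every $j$. By \eqref{eq:common},
$|d\xi|_{\hat g}\le|\nabla\xi|_{\hat g}+C|\xi|$. Since $\Theta$ preserves
orientation, both immersions satisfy \eqref{eq:prescribed}. Hence
$|\widetilde H-H|\le C(|\xi|+e^{-w}|d\xi|_{\hat g})$.

We multiply the equation by $e^{2w}$. We have
$e^{2w}\Delta^\nabla_\gamma=\Delta^\nabla_{\hat g}+(k-2)\nabla_{\nabla_{\hat g}w}$,
as well as $dw=\alpha\,dt+O(e^{\eps t})$ and $e^w=O(e^{\eps t})$. It follows that
\eqref{eq:inequality} holds for
\[
  \zeta\coloneqq e^{(k-2)\alpha t/2}\xi,\qquad
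  \cV\coloneqq e^{2w}\cA-\tfrac14(k-2)^2\alpha^2 .
\]
For the cone $e^{\alpha t}P$, the matrices $\pi$ and $e^{2w}\cA$ do not depend on
$t$. By \eqref{eq:common}, for $u$ they are bounded in $C^1$ and their
$t$-derivatives are $O(e^{\eps t})$. Therefore
$R^\nabla(\partial_t,Y)=\pi[\partial_t\pi,\partial_Y\pi]\pi$ and
$\nabla_t\cV=\pi\,\partial_t(e^{2w}\cA)\,\pi$ are $O(e^{\eps t})$.
Lemma~\ref{lem:frequency} gives $\xi=0$.

Thus $v\circ\Theta=u$. Both maps are conformal immersions on a punctured
neighborhood of $p$, so $\Theta$ is conformal there, and at $p$ by continuity.
By Theorem~\ref{thm:two-jet}, $\Theta$ is the identity near $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Theorem~\ref{thm:B}, a nonconstant map cannot agree with a constant to
infinite order. So we may assume that both maps are nonconstant. By
Theorem~\ref{thm:A}, $\cR_u\cap\cR_v$ is the complement of a closed discrete set,
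so it is connected and dense. Consider the set of its points at which $u$ and $v$
agree to infinite order. This set is relatively closed, because both maps are
smooth on $\cR_u\cap\cR_v$. It is open and nonempty by
Proposition~\ref{prop:local-uc}. Hence $u=v$ on $\cR_u\cap\cR_v$, and so on $L$.
\end{proof}

\section{Sharpness}\label{sec:examples}

The first two examples come from one rotationally symmetric construction. Let
$Y_l:S\to\R^{\dim\cY_l}$ be the standard immersion by a scaled orthonormal basis
of $\cY_l$~\cite{dCW}. It satisfies $|Y_l|=1$ and induces the metric
$\alpha_l^2g_S$. We take $Y_1(\theta)=\theta$.

\begin{lemma}\label{lem:ansatz}
Fix $m\ge1$, and write $\alpha\coloneqq\alpha_m$ and $\alpha_+\coloneqq\alpha_{m+1}$.
Let $\vartheta,\varphi,w$ be smooth functions of $t$ with
\begin{equation}\label{eq:ansatz}
  \vartheta'=\alpha_+\cos\vartheta\sin\varphi-\alpha\sin\vartheta\cos\varphi,\qquad
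  w'=\alpha\cos\vartheta\cos\varphi+\alpha_+\sin\vartheta\sin\varphi .
\end{equation}
Then $u\coloneqq e^w\bigl(\alpha^{-1}\cos\vartheta\,Y_m,\ \alpha_+^{-1}\sin\vartheta\,Y_{m+1}\bigr)$
induces the metric $e^{2w}(dt^2+g_S)$, and
\begin{equation}\label{eq:ansatz-H}
  ke^w|H|=\bigl|\varphi'-(k-1)
  (\alpha_+\sin\vartheta\cos\varphi-\alpha\cos\vartheta\sin\varphi)\bigr|.
\end{equation}
\end{lemma}
\begin{proof}
Equations~\eqref{eq:ansatz} say that
$u_t=e^w(\cos\varphi\,Y_m,\sin\varphi\,Y_{m+1})$, which gives the metric. Put
$\nu\coloneqq(-\sin\varphi\,Y_m,\cos\varphi\,Y_{m+1})$. Then
\begin{align*}
  ke^{2w}H&=u_{tt}+(k-2)w'u_t+\Delta_Su\\
  &=(k-1)w'u_t+e^w\varphi'\nu
  -(k-1)e^w(\alpha\cos\vartheta\,Y_m,\ \alpha_+\sin\vartheta\,Y_{m+1}).
\end{align*}
The component along $u_t$ vanishes, and the component along $\nu$ gives
\eqref{eq:ansatz-H}.
\end{proof}

We shall use that \eqref{eq:H} extends across a compact countable set when $du$
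is bounded and $\lambda^kH$ is integrable. To see this, cut off on finitely many
balls which cover the set and have $\sum r_i^{k-1}$ arbitrarily small.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
(a) Let $m\ge2$. The first equation in \eqref{eq:ansatz} and the vanishing of
\eqref{eq:ansatz-H} form an autonomous system for $(\vartheta,\varphi)$. Its
linearization at the origin is
\[
  \vartheta'=-\alpha\vartheta+\alpha_+\varphi,\qquad
  \varphi'=(k-1)(\alpha_+\vartheta-\alpha\varphi).
\]
The characteristic equation is \eqref{eq:roots} with $l=m+1$. So the origin is a
saddle with positive eigenvalue $\eps_m$, and the corresponding eigenvector has
$\vartheta\ne0$. On an unstable trajectory, $\varphi=O(e^{\eps_mt})$ and
$\vartheta=(c_0+o(1))e^{\eps_mt}$ with $c_0\ne0$. We can then choose
$w=\alpha t+O(e^{2\eps_mt})$. The resulting map extends to a $C^1$ map in
class~(ii) with $du(0)=0$. Its model is $u_0=|x|^\alpha(\alpha^{-1}Y_m,0)$, and its
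second component has size comparable to $|x|^{\alpha+\eps_m}$.

(b) Let $m=1$. By stretching a bump function, we find $\ell>0$ and
$\chi\in C_c^\infty(0,\ell)$ with
\[
  c_\chi\coloneqq\frac1{2\alpha_2^2}\int\bigl((\alpha_2^2-1)\chi^2-\chi'^2\bigr)>0 .
\]
For small $\eta>0$, set
\[
  \vartheta(t)\coloneqq\eta\sum_{j\ge1}j^{-1/2}\chi\bigl(t+j(\ell+1)\bigr).
\]
The first equation in \eqref{eq:ansatz} determines a small $\varphi$ as a smooth
function of $(\vartheta,\vartheta')$. Up to cubic terms,
$\varphi=(\vartheta+\vartheta')/\alpha_2$. The second equation determines $w$,
with $w=t$ for $t\ge-1$. Up to quartic terms,
\[
  w'-1=-\frac{\vartheta^2+\varphi^2}2+\alpha_2\vartheta\varphi
  =\frac{(\alpha_2^2-1)(\vartheta^2+2\vartheta\vartheta')-\vartheta'^2}{2\alpha_2^2}.
\]
So $w-t$ increases by $c_\chi\eta^2/j+O(\eta^4/j^2)$ across the $j$th bump, and it
is constant between the bumps. Since $\sum1/j=\infty$, the dilation
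$\lambda=e^{w-t}$ tends to $0$ as $t\to-\infty$. Also $\lambda\le2$ if $\eta$ is
small. By \eqref{eq:ansatz-H}, and since $k>2$,
\[
  \int|H|^k\lambda^k\,dx=\int_{\R\times S}\bigl(e^w|H|\bigr)^k
  \le C\eta^k\sum_{j\ge1}j^{-k/2}\le C\eta^k .
\]
We obtain a $C^1$ weakly-conformal map $u_\eta$ on $\R^k$ with
$\Crit(u_\eta)=\{0\}$. It equals $(x,0)$ for $|x|\ge e^{-1}$.

Fix one such $\eta$. Between the bumps there are disjoint annuli $D_j$, shrinking
to $0$, on which $u_\eta(x)=(c_jx,0)$, where $c_j\to0$. Choose balls
$B(x_j,r_j)\subset D_j$, and on each of them replace $u_\eta$ by
\[
  (c_jx_j,0)+c_jr_j\,u_{2^{-j}\eta}\Bigl(\frac{x-x_j}{r_j}\Bigr).
\]
This agrees with $u_\eta$ near the boundary of the ball and has dilation at most
$2c_j$. The new map is therefore $C^1$ and weakly-conformal. Its critical set is
$\{0,x_1,x_2,\dots\}$, and $x_j\to0$. The integral $\int|H|^k\lambda^k$ is
invariant under dilations of the domain and of the target. For the new map it is
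thus at most $C\eta^k\sum_{j\ge0}2^{-jk}<\infty$.

(c) We use the alternating frequencies with which Blanu\v sa~\cite{Blanusa}
embeds hyperbolic spaces. Write points of $\R^k$ as $(s,y_1,\dots,y_{k-1})$. Let
$\lambda(s)\coloneqq e^{-1/s}$ for $s>0$ and $\lambda(s)\coloneqq0$ for $s\le0$.
Choose $\chi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\chi(2^js)^2=1$ for
$s>0$, and set
\[
  \omega_j\coloneqq\Lambda(1+4^j),\qquad
  a_j(s)\coloneqq\omega_j^{-1}\lambda(s)\chi(2^js).
\]
The functions $a_j$ with $j$ of one parity have disjoint supports, and
$|a_j'|\le C\lambda/\Lambda$. Fix $\Lambda$ so large that
$(k-1)\sum_ja_j'^2\le\frac12\lambda^2$. Define
$f(s)\coloneqq\int_0^s\bigl(\lambda^2-(k-1)\sum_ja_j'^2\bigr)^{1/2}$ and
\[
  u\coloneqq\biggl(f(s),\
  \Bigl(\sum_{j\text{ even}}a_j(s)e^{i\omega_jy_l},\
  \sum_{j\text{ odd}}a_j(s)e^{i\omega_jy_l}\Bigr)_{l=1}^{k-1}\biggr)
  \in\R\times\mathbb C^{2(k-1)}=\R^{4k-3}.
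\]
The partial derivatives of $u$ are mutually orthogonal, and
\[
  |\partial_{y_l}u|^2=\sum_ja_j^2\omega_j^2=\lambda^2,\qquad
  |\partial_su|^2=f'^2+(k-1)\sum_ja_j'^2=\lambda^2 .
\]
As $s\downarrow0$, each derivative of $u$ is $O(s^{-C}e^{-1/s})$ for some $C$. So
$u$ is smooth and weakly-conformal on $\R^k$. It vanishes for $s\le0$ and is an
immersion for $s>0$. Finally, $k\lambda^kH=\dv(\lambda^{k-2}du)$ gives
$|H|\le Cs^{-C}\lambda^{-1}$ for $0<s<1$. Hence $|H|^q\lambda^k$ is locally bounded
for every $q<k$.
\end{proof}

\end{document}
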